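\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Cohomology representations via symmetric powers]{Cohomology representations of external products via symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the generating series formula of Maxim and Sch\"urmann for the symmetric group characters of the cohomology of external products, with constructible, coherent or mixed Hodge module coefficients. Once the Frobenius variables are absorbed into an auxiliary graded vector space, the series becomes the Hilbert series of a free graded-commutative algebra, and the formula follows by taking a logarithm. The same idea proves their abstract identity in a pseudo-abelian $\bQ$-linear symmetric monoidal category.
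\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spaces in this note may be topological, analytic or algebraic, with arbitrary singularities. They enter the argument only through their finite dimensional cohomology and its K\"unneth isomorphism. Our aim is an elementary proof of the main theorem of Maxim and Sch\"urmann \cite{MS}, in both its concrete and its abstract form.

\subsection{Generating series formulae}\label{gs}
Let $\bK$ be a field of characteristic zero, and let $\Sigma_n$ be the symmetric group. The hypotheses on a space $X$ with a coefficient $\cM$ are those of \cite{MS}. The (compactly supported) cohomology $H^*_{(c)}(X,\cM)$ is finite dimensional over $\bK$, and there are $\Sigma_n$-equivariant isomorphisms
\begin{equation}\label{Kue}
H^*_{(c)}(X^n,\cM^{\boxtimes n})\simeq H^*_{(c)}(X,\cM)^{\otimes n},
\end{equation}
where the tensor factors are permuted with Koszul signs. By \cite[Sect.~4.4]{MS1} and \cite[Thm.~1]{MSS}, the hypotheses hold for:
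\begin{enumerate}
\item[(a)] bounded sheaf complexes with finite dimensional $H^*_c$ on locally compact spaces (for compact supports only);
\item[(b)] bounded constructible complexes on complex algebraic or real semi-algebraic sets, and on compact complex analytic, subanalytic or Whitney stratified sets;
\item[(c)] bounded complexes with coherent cohomology on compact complex analytic sets or on projective varieties over $\bK$;
\item[(d)] bounded complexes of mixed Hodge modules on complex quasi-projective varieties. Here \eqref{Kue} is an isomorphism of graded mixed Hodge structures.
\end{enumerate}
One may also omit $\cM$ and use any finite dimensional cohomology theory satisfying \eqref{Kue}.

The {\it graded trace} of a degree-preserving endomorphism $g$ of a finite dimensional graded vector space $H^*$ is
\[
\tr(g\mid H^*):=\sum_k {\rm trace}(g\mid H^k)\cdot(-z)^k.
\]
In the mixed Hodge context (d) it has the refinement
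\[
\tr(g\mid H^*):=\sum_{p,q,k}{\rm trace}(g\mid Gr_F^pGr^W_{p+q}H^k_{\bC})\cdot y^px^q(-z)^k.
\]
For the identity of $H^*_{(c)}(X,\cM)$, these are the {\it Poincar\'e polynomial} $P_{(c)}(X,\cM)(z)$ and the {\it mixed Hodge polynomial} $h_{(c)}(X,\cM)(y,x,z)$.

Let $p_1,p_2,\dots$ be indeterminates, and put $p_\sigma:=\prod_r p_r^{k_r}$ if $\sigma\in\Sigma_n$ has $k_r$ cycles of length $r$. The graded {\it Frobenius character} of a $\Sigma_n$-action on $H^*$, written $tr_{\Sigma_n}(H^*)$ in \cite{MS}, is
\[
\ch_n(H^*):=\frac1{n!}\sum_{\sigma\in\Sigma_n}\tr(\sigma\mid H^*)\cdot p_\sigma .
\]

\begin{thm}[{\cite[Thm.~1.1]{MS}}]\label{main}
For $(X,\cM)$ as above, one has in $\bQ[p_i,i\geq1,z^{\pm1}][[t]]$:
\begin{equation}\label{mf}
\sum_{n\geq0}\ch_n\big(H^*_{(c)}(X^n,\cM^{\boxtimes n})\big)\,t^n
=\exp\Big(\sum_{r\geq1}p_r\cdot P_{(c)}(X,\cM)(z^r)\,\frac{t^r}{r}\Big).
\end{equation}
In the mixed Hodge context, with the refined traces, one has in $\bQ[p_i,i\geq1,y^{\pm1},x^{\pm1},z^{\pm1}][[t]]$:
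\begin{equation}\label{mfh}
\sum_{n\geq0}\ch_n\big(H^*_{(c)}(X^n,\cM^{\boxtimes n})\big)\,t^n
=\exp\Big(\sum_{r\geq1}p_r\cdot h_{(c)}(X,\cM)(y^r,x^r,z^r)\,\frac{t^r}{r}\Big).
\end{equation}
\end{thm}

Write $V$ for the cohomology of $(X,\cM)$. When all $p_r$ are set to $1$, the left-hand side becomes the Hilbert series of the graded symmetric algebra of $V$, which is found by listing monomials. The point of our proof is that {\it the whole theorem is this special case, applied to $V\otimes U$}, where $U$ has a basis of weights $u_1,\dots,u_N$ and $p_r=\sum_i u_i^r$. The complete argument consists of Sections \ref{ps} and \ref{conc}.

\subsection{Twisting by representations}
For a finite dimensional rational $\Sigma_n$-representation $W$, the twisted coefficient $W\otimes\cM^{\boxtimes n}$ has cohomology $W\otimes H^*_{(c)}(X^n,\cM^{\boxtimes n})$, with the diagonal action. For a partition $\lambda\vdash n$ with $k_r$ parts equal to $r$, put $p_\lambda:=\prod_r p_r^{k_r}$ and $z_\lambda:=\prod_r r^{k_r}k_r!$. Let $\chi_\lambda(W)$ be the value of the character of $W$ on cycle type $\lambda$.

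\begin{cor}[{\cite[Thm.~1.3]{MS}}]\label{tw}
One has
\[
\ch_n\big(W\otimes H^*_{(c)}(X^n,\cM^{\boxtimes n})\big)
=\sum_{\lambda\vdash n}\frac{p_\lambda}{z_\lambda}\,\chi_\lambda(W)\prod_{r\geq1}P_{(c)}(X,\cM)(z^r)^{k_r}.
\]
In the mixed Hodge context, the same holds with $h_{(c)}(X,\cM)(y^r,x^r,z^r)$ on the right.
\end{cor}

\subsection{Abstract generating series formulae}\label{absintro}
Let $A$ be an essentially small pseudo-abelian $\bQ$-linear symmetric monoidal category with $\bQ$-bilinear tensor product. Let $\bar K_0(A)$ be its Grothendieck ring with respect to direct sums. Invariants of finite groups are the images of the averaging projectors, and $\Sym^n\cV:=(\cV^{\otimes n})^{\Sigma_n}$.

We recall the definition of characters in $A$. Let $V_\mu$, for $\mu\vdash n$, be the irreducible rational representations of $\Sigma_n$. Since $\bQ[\Sigma_n]\simeq\prod_\mu{\rm End}(V_\mu)$, an object $\cY$ with a $\Sigma_n$-action decomposes as
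\begin{equation}\label{dec}
\cY\simeq\bigoplus_{\mu\vdash n}V_\mu\otimes\cY_\mu,\qquad \cY_\mu:=(V_\mu^*\otimes\cY)^{\Sigma_n},
\end{equation}
with $\Sigma_n$ acting on the factors $V_\mu$; see \cite[Sect.~1]{De} or \cite[Sect.~4.1]{He}. Following \cite{MS}, one sets
\[
tr_n(\cY)(\sigma):=\sum_{\mu\vdash n}{\rm trace}(\sigma\mid V_\mu)\,[\cY_\mu],\qquad
cl_n(\cY):=\frac1{n!}\sum_{\sigma\in\Sigma_n}tr_n(\cY)(\sigma)\cdot p_\sigma .
\]
The {\it Adams operations} in the sense of Atiyah are $\psi_r([\cV]):=tr_r(\cV^{\otimes r})(\sigma_r)$, with $\sigma_r$ an $r$-cycle.

\begin{thm}[{\cite[Thm.~1.4]{MS}}]\label{abs}
For every $\cV\in A$, one has in $\big(\bar K_0(A)\otimes_{\bZ}\bQ[p_i,i\geq1]\big)[[t]]$:
\begin{equation}\label{af}
\sum_{n\geq0}cl_n(\cV^{\otimes n})\,t^n=\exp\Big(\sum_{r\geq1}\psi_r([\cV])\cdot p_r\,\frac{t^r}{r}\Big).
\end{equation}
Moreover, in $\bar K_0(A)\otimes_{\bZ}\bQ$ the classes $\psi_r([\cV])$ equal the Adams operations $b_r$ of the pre-lambda structure, which are defined by
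\begin{equation}\label{br}
Z(t):=\sum_{n\geq0}[\Sym^n\cV]\,t^n=\exp\Big(\sum_{r\geq1}b_r\,\frac{t^r}{r}\Big).
\end{equation}
\end{thm}

This is proved in Section \ref{simmon}. The plethysm calculus and the equivariant applications which \cite{MS} builds on this theorem are not revisited here.

\subsection{Comparison with earlier work}
The proof in \cite{MS} first factors the abstract character of $\cV^{\otimes n}$ over the cycles of a permutation, and then sums over conjugacy classes. The passage to Theorem \ref{main} uses two further results. One is the agreement of the two kinds of Adams operations (\cite[Cor.~1.8]{At}, \cite[Sect.~3]{MS1}). The other is that the Poincar\'e and mixed Hodge polynomials are homomorphisms of pre-lambda rings \cite[Prop.~2.4]{MS1}. Getzler's earlier formula for Euler characteristics \cite[Prop.~5.4]{Ge} rests on the lambda ring of symmetric sequences with its induction product.

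There is also a direct method, going back to Macdonald \cite{Mac}; see \cite[Thm.~3.2]{Ch} and \cite[Lem.~3.8]{GHJW} for recent accounts. It evaluates the trace of an arbitrary permutation on $V^{\otimes n}$, following the Koszul signs around each cycle, and then applies the exponential formula for cycle indices.

Our proofs of Theorems \ref{main} and \ref{abs} evaluate no trace on $V^{\otimes n}$ or $\cV^{\otimes n}$. They use no centralizer orders, cycle index formula, induction product or lambda ring theory. The only Koszul sign we need is that of exchanging two adjacent equal vectors, and the rational agreement of the Adams operations comes out as a conclusion.

The ingredients are classical. Formula \eqref{words} and the auxiliary space $U$ come from the work of Frobenius and Schur; see \cite[Ch.~I, Sect.~7 and App.~A]{Mc}. Atiyah \cite{At} uses the same space to study power operations. Identity \eqref{key} is a character form of the Cauchy decomposition of $\Sym^n(V\otimes U)$; compare \cite{BR} for the graded case. For vector spaces, Lemma \ref{young} is a standard relative of P\'olya's theorem (\cite{Do}, \cite[Sect.~2.2]{BC}). Lemma \ref{hilb} is the linear algebra form of Macdonald's formula for symmetric products. All four are proved below. What this note offers is the deduction of the theorems of \cite{MS} from these facts alone.

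\section{Abstract generating series identities}

\subsection{Power sums}\label{ps}
Let $u_1,\dots,u_N$ be new variables, and substitute
\[
p_r=u_1^r+\dots+u_N^r .
\]
The first $N$ power sums are algebraically independent over $\bQ$ \cite[Ch.~I, Sect.~2]{Mc}, hence over any commutative $\bQ$-algebra. The coefficient of $t^n$ in each of our identities involves only $p_1,\dots,p_n$. So {\it it suffices to prove the identities after this substitution, for every $N$}.

The group $\Sigma_n$ acts on words $f=(f_1,\dots,f_n)\in\{1,\dots,N\}^n$ by permuting positions. Put $u_f:=u_{f_1}\cdots u_{f_n}$. A word is fixed by $\sigma$ exactly when it is constant on each cycle of $\sigma$. Therefore
\begin{equation}\label{words}
p_\sigma=\sum_{f:\ \sigma f=f}u_f .
\end{equation}

\subsection{Symmetric monoidal categories}\label{simmon}
For $\alpha\in\bZ_{\geq0}^N$ with sum $|\alpha|=n$, write $u^\alpha:=\prod_i u_i^{\alpha_i}$ and $\Sigma_\alpha:=\Sigma_{\alpha_1}\times\dots\times\Sigma_{\alpha_N}\subset\Sigma_n$.

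\begin{lem}\label{young}
For any object $\cY$ of $A$ with a $\Sigma_n$-action,
\[
cl_n(\cY)=\sum_{|\alpha|=n}[\cY^{\Sigma_\alpha}]\,u^\alpha .
\]
\end{lem}

\begin{proof}
For a subgroup $G\subset\Sigma_n$, the decomposition \eqref{dec} gives
\[
[\cY^G]=\sum_\mu\dim (V_\mu^G)\,[\cY_\mu]=\frac1{|G|}\sum_{\sigma\in G}tr_n(\cY)(\sigma).
\]
Let $G_f$ be the stabilizer of the word $f$. Inserting \eqref{words} in the definition of $cl_n$, we get
\[
cl_n(\cY)=\frac1{n!}\sum_f u_f\sum_{\sigma\in G_f}tr_n(\cY)(\sigma)=\sum_f\frac{|G_f|}{n!}\,[\cY^{G_f}]\,u_f .
\]
The words with $u_f=u^\alpha$ form a single orbit. It has $n!/|\Sigma_\alpha|$ elements, and their stabilizers are conjugate to $\Sigma_\alpha$. So they contribute $[\cY^{\Sigma_\alpha}]\,u^\alpha$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
The averaging projector of $\Sigma_\alpha$ on $\cV^{\otimes n}$ is the tensor product of those of the groups $\Sigma_{\alpha_i}$. Thus $(\cV^{\otimes n})^{\Sigma_\alpha}\simeq\bigotimes_i\Sym^{\alpha_i}\cV$. By Lemma \ref{young} and the definition \eqref{br} of the $b_r$,
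\begin{equation}\label{prod}
\sum_{n\geq0}cl_n(\cV^{\otimes n})\,t^n=\prod_{i=1}^N Z(u_it)=\exp\Big(\sum_{r\geq1}b_r\,p_r\,\frac{t^r}{r}\Big).
\end{equation}
As $N$ is arbitrary, the outer terms agree with the $p_r$ as indeterminates. Now compare the coefficients of the monomial $p_rt^r$. On the right it is $b_r/r$. On the left, each of the $(r-1)!$ cycles of length $r$ in $\Sigma_r$ contributes $\psi_r([\cV])/r!$. Hence $b_r=\psi_r([\cV])$, and both assertions follow.
\end{proof}

\begin{cor}[{\cite[Thm.~1.5]{MS}}]\label{abstw}
For $\cV\in A$ and a finite dimensional rational $\Sigma_n$-representation $W$,
\[
cl_n(W\otimes\cV^{\otimes n})=\sum_{\lambda\vdash n}\frac{p_\lambda}{z_\lambda}\,\chi_\lambda(W)\prod_{r\geq1}\psi_r([\cV])^{k_r}.
\]
\end{cor}

\begin{proof}
We argue as in \cite{MS}. The coefficient of $p_\lambda t^n$ on the right of \eqref{af} is $z_\lambda^{-1}\prod_r\psi_r([\cV])^{k_r}$. Tensoring \eqref{dec} with $W$ multiplies $tr_n(\cY)(\sigma)$ by ${\rm trace}(\sigma\mid W)$. So it multiplies the coefficient of $p_\lambda$ in $cl_n(\cY)$ by $\chi_\lambda(W)$.
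\end{proof}

\section{Concrete identities and applications}

In this section we prove Theorem \ref{main} by linear algebra, independently of Section \ref{simmon}.

\subsection{Poincar\'e and mixed Hodge polynomials}\label{conc}
We work with finite dimensional multigraded vector spaces $E=\bigoplus_w E_w$. Degrees are written as Laurent monomials $w$ in $y,x,z,u_1,\dots,u_N$ and are called {\it weights}. The {\it parity} of $w$ is $\epsilon(w):=(-1)^k$, where $k$ is the exponent of $z$; it governs the Koszul signs. The graded traces of Section \ref{gs} are instances of
\[
\tr(g\mid E):=\sum_w{\rm trace}(g\mid E_w)\cdot\epsilon(w)\,w ,
\]
which is multiplicative under tensor products. Put $P(E):=\tr({\rm id}\mid E)$.

\begin{lem}\label{hilb}
If $E$ has a basis $e_1,\dots,e_d$ of weights $w_1,\dots,w_d$, then
\[
\sum_{n\geq0}P(\Sym^nE)\,t^n=\prod_{a=1}^d(1-w_at)^{-\epsilon(w_a)} .
\]
\end{lem}

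\begin{proof}
The group $\Sigma_n$ permutes the basis tensors of $E^{\otimes n}$ up to sign. So $\Sym^nE$ has as a basis the nonzero averages of the tensors $v=e_1^{\otimes m_1}\otimes\dots\otimes e_d^{\otimes m_d}$ with $\sum_a m_a=n$. If an odd $e_a$ is repeated, an adjacent transposition sends $v$ to $-v$, and the average vanishes. Otherwise every permutation preserving the line of $v$ fixes $v$, and the average is nonzero. Thus an even $e_a$ contributes the factor $1+w_at+w_a^2t^2+\cdots$, and an odd one contributes $1-w_at$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For \eqref{mf}, let $V:=H^*_{(c)}(X,\cM)$. For \eqref{mfh}, let $V$ be the image of this cohomology under the tensor functor $Gr_F^*Gr^W_*$. In both cases, \eqref{Kue} identifies the left-hand side with $\sum_n\ch_n(V^{\otimes n})\,t^n$.

Let $U$ have a basis of weights $u_1,\dots,u_N$. These weights are even, so $\Sigma_n$ permutes the basis tensors of $U^{\otimes n}$ without signs, and \eqref{words} says that $p_\sigma=\tr(\sigma\mid U^{\otimes n})$. Regrouping factors gives an equivariant isomorphism $V^{\otimes n}\otimes U^{\otimes n}\simeq(V\otimes U)^{\otimes n}$. Since the trace of a projector is the dimension of its image,
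\begin{equation}\label{key}
\ch_n(V^{\otimes n})=\frac1{n!}\sum_{\sigma\in\Sigma_n}\tr\big(\sigma\mid(V\otimes U)^{\otimes n}\big)=P\big(\Sym^n(V\otimes U)\big).
\end{equation}

If $V$ has a basis of weights $w_a$, then $V\otimes U$ has one of weights $w_au_i$. Lemma \ref{hilb} and the expansion $-\log(1-s)=\sum_{r\geq1}s^r/r$ now give
\[
\sum_{n\geq0}\ch_n(V^{\otimes n})\,t^n=\prod_{a,i}(1-w_au_it)^{-\epsilon(w_a)}
=\exp\Big(\sum_{r\geq1}\Big(\sum_iu_i^r\Big)\Big(\sum_a\epsilon(w_a)\,w_a^r\Big)\frac{t^r}{r}\Big).
\]
The sum over $i$ is $p_r$. The sum over $a$ is by definition $P_{(c)}(X,\cM)(z^r)$, respectively $h_{(c)}(X,\cM)(y^r,x^r,z^r)$. As $N$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Twisted coefficients and symmetric products}

\begin{proof}[Proof of Corollary \ref{tw}]
By \eqref{mf}, the coefficient of $p_\lambda$ in the untwisted character is $z_\lambda^{-1}\prod_rP_{(c)}(X,\cM)(z^r)^{k_r}$. Traces are multiplicative, so twisting by $W$ multiplies this coefficient by $\chi_\lambda(W)$. In the mixed Hodge context, use \eqref{mfh} instead.
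\end{proof}

\begin{rem}
The proofs of Theorems \ref{main} and \ref{abs} count the same thing, since the part of $\Sym^n(V\otimes U)$ of degree $\alpha$ in the $u_i$ is $(V^{\otimes n})^{\Sigma_\alpha}$. For constant coefficients on a complex quasi-projective variety $X$, this is the cohomology of
\[
X^n/\Sigma_\alpha=X^{(\alpha_1)}\times\dots\times X^{(\alpha_N)},\qquad X^{(m)}:=X^m/\Sigma_m .
\]
This is the geometric content of the product in \eqref{prod}. It explains why the Betti (or mixed Hodge) numbers of the symmetric products already determine the full characters of the cartesian products.
\end{rem}

\end{document}
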